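\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The riffle clock]{The riffle clock: total variation cutoff for every sorted deck with repeated cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deck of $n$ cards starts in the sorted order $1^{m_1}2^{m_2}\cdots q^{m_q}$ and is riffle shuffled, cards with the same label being indistinguishable. Assaf, Diaconis and Soundararajan analyzed this process in separation distance. We determine its total variation mixing time, up to an additive constant, for all multiplicities. With $m_0=m_{q+1}=1$ put $A=\sum_{u=0}^q 1/(m_um_{u+1})$ and $B=\sum_{m_u\ge2}1/m_u^2$. Then there is a cutoff at $\log_2\big(n\max(A^{1/2},B^{1/4})\big)$ shuffles, with a bounded window. For $n/2$ red cards on top of $n/2$ black cards this is $\frac12\log_2n$, half the time needed in separation, and we express the limit profile by a Brownian bridge. We also show that rearranging fewer than $\sqrt n$ cards of the red and black deck can destroy the cutoff. The proofs replace the shuffled deck by labelled points on a circle, as in the Bernoulli clock of El Maazouz and Pitman.
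\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{riffle shuffle} of Gilbert, Shannon and Reeds cuts a deck of $n$ cards at a binomial$(n,1/2)$ position and interleaves the two packets uniformly at random. Aldous \cite{Aldous} found that about $\frac32\log_2n$ such shuffles mix $n$ distinct cards, and Bayer and Diaconis \cite{BD} described the transition exactly. In many games only the value or the color of a card matters. A \emph{deck} is then a word $w=(w_1,\dots,w_n)$, listed from the top, in which the label $u\in\{1,\dots,q\}$ occurs $m_u\ge1$ times. Let $d_w(k)$ be the total variation distance between the law of $w$ after $k$ shuffles and the uniform law on the permutations of this multiset. It is nonincreasing in $k$, and we set
\[
t_w(\eps):=\min\{k: d_w(k)\le\eps\}\qquad(0<\eps<1).
\]
A sequence of decks has a \emph{cutoff} if $t_w(\eps)/t_w(1-\eps)\to1$ for every $\eps$. The basic case is the \emph{sorted deck} $1^{m_1}\cdots q^{m_q}$.

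Conger and Viswanath \cite{CV1} posed the mixing problem for repeated cards and computed the transition probabilities from a sorted deck. They estimated $d_w(k)$ for $52$ cards by Monte Carlo methods \cite{CV2}. Conger and Howald \cite{CH} found the leading term of $d_w(k)$ as $k\to\infty$ with the deck fixed; see also \cite{BS}. The closest work to ours is that of Assaf, Diaconis and Soundararajan \cite{ADS}. For sorted decks with all $m_u\ge3$ they approximate the \emph{separation} distance by a ``rule of thumb'' which depends only on $n$ and $q$. For two colors they find that $\log_2n+O(1)$ shuffles are needed in separation. In total variation they obtain the same answer for one marked card at the bottom of the deck. For random transpositions of repeated cards, the total variation profile was recently found by Shen \cite{Shen}. For the riffle shuffle, to our knowledge, the asymptotic total variation mixing time was not known even for $1^{n/2}2^{n/2}$.

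This article determines that time for every sorted deck. With the convention $m_0=m_{q+1}=1$, put
\begin{equation}\label{eq:AB}
A:=\sum_{u=0}^{q}\frac1{m_um_{u+1}},\qquad B:=\sum_{u:\,m_u\ge2}\frac1{m_u^2},\qquad a_*:=n\max\big(A^{1/2},B^{1/4}\big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $w=1^{m_1}\cdots q^{m_q}$ with $q\ge2$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $d_w(k)\le Ca_*2^{-k}$ for all $k$.
\item[(ii)] For each $\eps>0$ there is $c_\eps>0$, depending only on $\eps$, such that $d_w(k)\ge1-\eps$ whenever $2^k\le c_\eps a_*$.
\end{enumerate}
Thus $t_w(\eps)=\log_2a_*+O_\eps(1)$, uniformly in $q$ and in the multiplicities.
\end{theorem}

Since $A\ge1/m_1$ we have $a_*\ge\sqrt n$. So every sequence of sorted decks with $q\ge2$ and $n\to\infty$ has a cutoff. Evaluating \eqref{eq:AB} gives the following special cases.

\begin{corollary}\label{cor:main}
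Up to $O_\eps(1)$, the mixing time $t_w(\eps)$ of a sorted deck equals
\begin{align*}
&\log_2n-\tfrac12\log_2\min(m_1,m_2)&&\text{if }q=2,\\
&\log_2\max\big(n^{1/2}q^{3/4},\,q^{3/2}\big)&&\text{if }m_1=\dots=m_q.
\end{align*}
\end{corollary}

For $q=n^\alpha$ labels of equal multiplicity, the coefficient of $\log_2n$ is therefore $\frac12+\frac34\alpha$ for $\alpha\le\frac23$, and $\frac32\alpha$ for $\alpha\ge\frac23$. The case $\alpha=1$ is the classical one.

\begin{example}
The answer depends on the multiplicities, and even on their order, in contrast to the rule of thumb. The deck $1\,2^m3^m$ needs $\log_2n+O(1)$ shuffles, while $1^m2\,3^m$ needs only $\frac12\log_2n+O(1)$.
\end{example}

For the red and black deck we identify the limit profile. Write $\{x\}$ for the fractional part of $x$.

\begin{theorem}\label{thm:profile}
Let $w=1^{n/2}2^{n/2}$, and let $n,k\to\infty$ with $2^k/\sqrt n\to\rho\in(0,\infty)$. Then $d_w(k)\to\E(1-\Xi)_+$, where $\beta$ is a standard Brownian bridge, $\varphi$ is the centered normal density with standard deviation $\rho/2$, and
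\[
\Xi:=\int_\R\exp\Big(\frac2\rho\,\beta(\{t\})-\frac2{\rho^2}\{t\}(1-\{t\})\Big)\varphi(t)\,dt .
\]
\end{theorem}

One might expect a cutoff from every initial order. This fails already for two colors.

\begin{theorem}\label{thm:nocutoff}
For $j\ge10$ let $h=2^j$, $n=h^4$, $s=h^2/1024$ and $m=(n-s)/2$, and let
\[
w=\big(1^{h/2}2^{h/2}\big)^{s/h}\,1^m2^m .
\]
Then $t_w(1/4)\le\frac12\log_2n+O(1)$, while $d_w(\frac34\log_2n)\ge10^{-8}$ for all large $j$. So these decks have no cutoff.
\end{theorem}

Our method comes from the \emph{Bernoulli clock} of El Maazouz and Pitman \cite[\S\S3, 5, 6]{EP}. They represent a random multiset permutation by labelled uniform points on a circle. The permutation is independent of the order statistics, so discrete questions become questions about spacings wrapped on the circle, whose deviations from uniformity are expressed by Bernoulli polynomials. We combine this idea with the geometric description of the riffle shuffle in \cite{BD}. The main new step is to reveal the labels one at a time while keeping hidden the point of the circle at which the previous label ended.

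Section~\ref{sec:clock} sets up the clock, and Section~\ref{sec:block} expands the law of one label. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:two} proves Theorems~\ref{thm:profile} and~\ref{thm:nocutoff}. Two auxiliary lemmas are proved in the appendices.

\section{The clock of a shuffled deck}\label{sec:clock}

Throughout, $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, and
\[
a:=2^k,\qquad\lambda:=n/a .
\]
The letters $C,c$ denote positive constants which may change from line to line. They are absolute unless a subscript says otherwise. We write $(N)_r=N(N-1)\cdots(N-r+1)$, and recall that $(N)_r\ge(N/e)^r$ for $r\le N$. The functions $b_1(x)=\{x\}-\frac12$ and $b_2(x)=\frac12(\{x\}^2-\{x\}+\frac16)$ are the first two periodic normalized Bernoulli polynomials. Norms $\|\cdot\|$ without subscript are $L^2$ norms for Lebesgue measure on a torus.

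Let $T_1<\dots<T_n$ be the order statistics of $n$ independent uniform points of $(0,a)$, and let $T_0=0$. The \emph{mark} of card $j$ is the point $\{T_j\}\in\T$, labelled $w_j$. Reading the labels clockwise from $0$ gives a word with the law of $w$ after $k$ shuffles \cite{BD}. Let $Y_u\in\T^{m_u}$ list the marks labelled $u$ in uniformly random order. Let $P$ be the law of $Y=(Y_1,\dots,Y_q)$, and let $\mu$ be Lebesgue measure on $\T^n$.

\begin{proposition}\label{prop:clock}
For every deck, $d_w(k)=\|P-\mu\|_\TV$.
\end{proposition}

\begin{proof}
The integer and fractional parts of the $n$ unsorted points are all independent. The shuffled word is a function of the integer parts, listed in increasing order of the fractional parts. It is therefore independent of the order statistics of the marks, which are those of $n$ independent uniform points of $\T$. Under $\mu$ the word is uniform and is again independent of the order statistics. Under both laws, $Y$ is obtained from the word and the order statistics by ordering each label at random, and $Y$ determines both.
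\end{proof}

The reflection $t\mapsto a-t$ shows that reversing the deck does not change $d_w$.

Given $T_1,\dots,T_s$, the remaining $N=n-s$ points are independent and uniform on $(T_s,a)$. Their rate is $\Lambda=N/(a-T_s)$. For $s\ge1$ the variable $1-T_s/a$ is beta$(N+1,s)$, so $\E\Lambda^r=\lambda^rN^r(n)_r/(n^r(N)_r)$ for integers $1\le r\le N$. This formula also holds for $s=0$. Hence
\begin{equation}\label{eq:rate}
\E\Lambda=\lambda,\qquad\E\Lambda^r\le(e\lambda)^r\quad(r\le N),\qquad\Var\Lambda\le2\lambda^2/N\quad(N\ge2).
\end{equation}

The next lemma makes the spacings independent, at the cost of a factor $2$. It is a bound of the kind used by Diaconis and Freedman \cite{DF}.

\begin{lemma}\label{lem:poisson}
For $j\le3n/4$, the law of $(T_1,\dots,T_j)$ is at most twice the law of the first $j$ points of a Poisson process of rate $\lambda$.
\end{lemma}

\begin{proof}
With $x=t_j/a$, the ratio of the densities is $(n)_jn^{-j}(1-x)^{n-j}e^{nx}$, which is largest at $x=j/n$. Since $r!\,e^rr^{-r-1/2}$ decreases in $r$, the maximum is at most $\sqrt{n/(n-j)}\le2$.
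\end{proof}

\section{Wrapping one label on the circle}\label{sec:block}

For almost every $y$, the number of points of $(t,t+\ell)$ congruent to $y$ modulo $1$ is $\ell+b_1(t-y)-b_1(t+\ell-y)$. So the fractional part of a uniform point of $(t,t+\ell)$ has density
\begin{equation}\label{eq:wrapunif}
1+\frac{b_1(t-y)-b_1(t+\ell-y)}{\ell}\qquad(y\in\T).
\end{equation}
For beta variables we use the following estimate, proved in Appendix~\ref{app:beta}.

\begin{lemma}\label{lem:beta}
Let $\ell/b$ be beta$(s,s')$, where $b>0$ and $s,s'$ are positive integers. Put $\xi=(s+s')/(b\sqrt{\min(s,s')})$. The density of $\{\ell\}$ differs from $1$ by at most $C\xi$. If $s,s'\ge2$, it differs from $1$ by at most $C\xi^2$.
\end{lemma}

Now take $N$ independent uniform points of $(t,t+b)$, and fix $1\le m\le N$. Let $V\in\T^m$ list the fractional parts of the $m$ smallest points in random order. Let $J$ be the index in this list of the largest of them. Write $D_i$ for the density of $V$ given $J=i$, so that $M=\frac1m\sum_iD_i$ is the density of $V$. Put
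\[
\Lambda=\frac Nb,\qquad\eta=\frac{\Lambda}{\sqrt{\min(m,N-m+1)}},\qquad S_t(y)=\frac1m\sum_{j=1}^mb_1(t-y_j).
\]

\begin{proposition}\label{prop:block}
Suppose $\eta\le1$. Then
\begin{enumerate}
\item[(i)] $\|D_i-1\|\le C\eta$ for each $i$, and hence $\|M-1\|\le C\eta$;
\item[(ii)] $\E\big(\E[\psi(V_J)\mid V]^2\big)\le C(\eta^2+1/m)$ for each $\psi:\T\to[-1,1]$ with mean zero;
\item[(iii)] $\|M-1-\Lambda S_t\|\le C\eta^2$ if $m\ge2$ and $N\ge2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t+\ell$ be the $m$th smallest point, and let $f$ be the density of $\ell$. Then $\ell/b$ is beta$(m,N-m+1)$, and given $\ell$ the other $m-1$ points are independent and uniform on $(t,t+\ell)$. Multiplying out \eqref{eq:wrapunif} gives
\begin{equation}\label{eq:expand}
D_i(y)=\sum_{r=0}^{m-1}\omega_r(y_i-t)\,\Pi_{r,i}(y),\qquad\omega_r(x):=\sum_{\ell>0,\ \ell\equiv x}f(\ell)\,\ell^{-r}.
\end{equation}
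Here $\Pi_{r,i}$ is the $r$th elementary symmetric polynomial in the variables
\[
b_1(t-y_j)-b_1(y_i-y_j)\qquad(j\ne i).
\]
For fixed $y_i$, these variables are independent under Lebesgue measure, have mean zero, and are bounded by $1$. So $\Pi_{r,i}^2$ has conditional mean at most $\binom{m-1}r$.

The mean of $\omega_r$ is
\[
\bar\omega_r=\E\ell^{-r}=\frac{(N)_r}{b^r(m-1)_r},\qquad\text{so that}\qquad\bar\omega_r^{\,2}\binom{m-1}r\le\frac{(2e\eta^2)^r}{r!}.
\]
Moreover $\omega_r/\bar\omega_r$ is the wrapped density of $b$ times a beta$(m-r,N-m+1)$ variable. Since $m-r\ge m/(r+1)$, Lemma~\ref{lem:beta} gives
\begin{equation}\label{eq:omega}
|\omega_r/\bar\omega_r-1|\le C\eta\sqrt{r+1}.
\end{equation}
Hence the $r$th term of \eqref{eq:expand} has norm at most $C\big((r+1)(2e\eta^2)^r/r!\big)^{1/2}$. These bounds sum to at most $C\eta$ over $r\ge1$, and to at most $C\eta^2$ over $r\ge2$. The term $r=0$ is within $C\eta$ of $1$. This proves (i).

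For (ii), let $Q(y)=\frac1m\sum_i\psi(y_i)D_i(y)$. The quantity to be bounded is $\int Q^2/M$. By (i), $\|Q\|\le m^{-1/2}+C\eta$, which controls the integral over $\{M\ge\frac12\}$. The set $\{M<\frac12\}$ has measure at most $4\|M-1\|^2\le C\eta^2$, and on it $Q^2/M\le M<\frac12$.

For (iii), the second bound of Lemma~\ref{lem:beta} gives $|\omega_0-1|\le C\eta^2$. The terms with $r\ge2$ were bounded above. By \eqref{eq:omega}, replacing $\omega_1$ by $\bar\omega_1=\Lambda/(m-1)$ costs at most $C\eta^2$ in norm. After averaging over $i$, what remains of $M-1$ is
\[
\frac{\Lambda}{m(m-1)}\sum_{i\ne j}\big(b_1(t-y_j)-b_1(y_i-y_j)\big).
\]
The terms $b_1(y_i-y_j)$ cancel in pairs, because $b_1$ is odd almost everywhere. So this equals $\Lambda S_t(y)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

For probability densities let $H^2(p,p')=1-\int\sqrt{pp'}$ be the squared Hellinger distance. Recall that $H$ is a metric which does not increase on passing to marginals. Also $H^2$ is convex, subadditive over products, and at most the total variation distance. Finally $\|p-p'\|_\TV\le\sqrt2H(p,p')$ and $H^2(p,1)\le\frac12\|p-1\|^2$. The next lemma is a discrete version of a known inequality for Hellinger processes \cite[Ch.~V]{JS}. A proof is given in Appendix~\ref{app:chain}.

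\begin{lemma}\label{lem:chain}
Let $p_u$ be the conditional density of $Y_u$ given a $\sigma$-field $\F_u\supseteq\sigma(Y_1,\dots,Y_{u-1})$. Then
\[
\|P-\mu\|_\TV\le8\Big(\sum_{u=1}^q\E H^2(p_u,1)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume $a\ge a_*$, so that $\lambda^2A\le1$ and $\lambda^4B\le1$. Let $\tau_u=T_{m_1+\dots+m_u}$ be the last point of label $u$, with $\tau_0=0$. Put
\[
N_u=m_u+\dots+m_q,\qquad\Lambda_u=\frac{N_u}{a-\tau_{u-1}},\qquad\nu_u=\min(m_u,N_{u+1})\quad(u<q).
\]
We apply Lemma~\ref{lem:chain} with
\[
\F_u=\sigma(Y_1,\dots,Y_{u-1},\tau_1,\dots,\tau_{u-2}),\qquad x_u:=\E H^2(p_u,1).
\]
Note that $\tau_{u-1}$ is not revealed. Given $\F_u$ and $\tau_{u-1}$, the vector $Y_u$ is distributed as $V$ in Section~\ref{sec:block}, with $(t,N,m)=(\tau_{u-1},N_u,m_u)$. Call its density $M_u$, so that $p_u=\E[M_u\mid\F_u]$. For $u<q$ the parameter $\eta$ is at most $\eta_u:=\Lambda_u/\sqrt{\nu_u}$, and $\E\eta_u^2\le C\lambda^2/\nu_u$ by \eqref{eq:rate}. We prove four estimates.

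\smallskip
\emph{(a) If $u<q$, then $x_u\le C\lambda^2/\nu_u$.} Indeed $H^2(M_u,1)\le C\eta_u^2$, by Proposition~\ref{prop:block}(i) if $\eta_u\le1$ and trivially otherwise. Now use convexity.

\smallskip
\emph{(b) If $u\ge2$ and $m_u=1$, then $x_u\le C\lambda^2/\nu_{u-1}$.} Condition on $\F_{u-1}$ and $\tau_{u-2}$. The pair $(Y_{u-1},Y_u)$ is then a block of $m=m_{u-1}+1$ points with the largest one listed last, so its density is $D_m$. The parameter $\eta$ of this block is at most $\eta_{u-1}$, so $H^2(D_m,1)\le C\eta_{u-1}^2$. Let $D'$ be the marginal density of $Y_{u-1}$. The conditional mean of $H^2(p_u,1)$ is $H^2(D_m,D'\otimes1)$, which is at most $4H^2(D_m,1)$ by the triangle inequality.

\smallskip
\emph{(c) If $m_q\ge2$, then $x_q\le C\lambda^2/m_q$.} Given $\tau_{q-1}$, the coordinates of $Y_q$ are independent. By \eqref{eq:wrapunif} their density is within $\Lambda_q/m_q$ of $1$. So $H^2(M_q,1)\le\Lambda_q^2/(2m_q)$, and \eqref{eq:rate} applies.

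\smallskip
\emph{(d) If $2\le u<q$ and $2\le m_u\le N_{u+1}$, then}
\begin{equation}\label{eq:regular}
x_u\le C\Big(\frac{\lambda^2}{m_{u-1}m_u}+\frac{\lambda^2}{m_um_{u+1}}+\frac{\lambda^4}{m_u^2}+1[m_{u-1}\ge2]\,\frac{\lambda^4}{\nu_{u-1}^2}\Big).
\end{equation}
Let $G=\{\eta_u\le1\}$. Since $N_u\ge4$, \eqref{eq:rate} gives $\P(G^c)\le\E\eta_u^4\le C\lambda^4/m_u^2$. Put $\tilde p=\E[1_GM_u+1_{G^c}\mid\F_u]$. Then $H^2(p_u,\tilde p)\le\P(G^c\mid\F_u)$, so it remains to bound $\E\|\tilde p-1\|^2$. Write $S=S_{\tau_{u-1}}$, and note that $\|S\|^2=1/(12m_u)$. By Proposition~\ref{prop:block}(iii),
\[
\tilde p-1=\lambda\,\E[S\mid\F_u]+\E\big[(1_G\Lambda_u-\lambda)S+1_GR\mid\F_u\big],\qquad\|R\|\le C\eta_u^2\ \text{ on }G .
\]
The second term has mean squared norm at most
\[
C\Big(\frac{\Var\Lambda_u+\lambda^2\P(G^c)}{m_u}+\E\eta_u^4\Big)\le C\Big(\frac{\lambda^2}{m_um_{u+1}}+\frac{\lambda^4}{m_u^2}\Big),
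\]
where we used $N_u\ge m_{u+1}$ and $\lambda^2/m_u\le(\lambda^4B)^{1/2}\le1$. The first term has mean squared norm
\[
\frac{\lambda^2}{m_u}\int_\T\E\big(\E[b_1(\tau_{u-1}-y)\mid\F_u]^2\big)\,dy .
\]
The integral is at most $1$, which suffices if $m_{u-1}=1$. Otherwise apply Proposition~\ref{prop:block}(ii) to the label $u-1$, conditionally on $\F_{u-1}$ and $\tau_{u-2}$, with $\psi=b_1(\cdot-y)$. Its conclusion is trivial when $\eta>1$. So the integral is at most $C(\lambda^2/\nu_{u-1}+1/m_{u-1})$. Since $1/(m_u\nu_{u-1})\le m_u^{-2}+\nu_{u-1}^{-2}$, this proves \eqref{eq:regular}.

\smallskip
It remains to sum. Let $U=\{u<q:m_u>N_{u+1}\}$, and put $\delta_u=1[u\in U]/N_{u+1}$, so that $1/\nu_u\le1/m_u+\delta_u$. If $u<u'$ both lie in $U$, then $N_{u+1}\ge N_{u'}>2N_{u'+1}$. Hence
\[
\sum_{u<q}\delta_u\le2/m_q\le2A .
\]
Use (a) for $u=1$ and for $u\in U$, where $1/\nu_u=\delta_u$. Every other label is covered by (b), (c) or (d). In case (b) we have $1/\nu_{u-1}\le1/(m_{u-1}m_u)+\delta_{u-1}$. Altogether
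\[
\sum_ux_u\le C(\lambda^2A+\lambda^4B+\lambda^4A^2)\le C(a_*/a)^2 .
\]
Lemma~\ref{lem:chain} and Proposition~\ref{prop:clock} complete the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

When the sum $\lambda^2A+\lambda^4B$ is large, either one of its terms is large or many terms contribute. We start with the first case. Call a label $u$ \emph{exposed} if $m_u\ge2$ or $u\in\{1,q\}$.

\begin{lemma}\label{lem:one}
For each $\eps>0$ there is $K\ge1$ such that $d_w(k)\ge1-\eps$ in each of the following cases:
\begin{enumerate}
\item $\lambda^2\ge Km_u$ for some exposed label $u$;
\item $\lambda^2\ge K$ and $m_u=m_{u+1}=1$ for some $1\le u<q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be a large constant, to be chosen in terms of $\eps$. In case (1) we may take $u$ to be an exposed label of least multiplicity $m$. Then $m\le\min(m_1,m_q)\le n/2$.

Suppose first that $m\le\kappa^3$, or that we are in case (2). If $m\ge2$, consider the first two coordinates of $Y_u$. If $m=1$, consider $Y_u$ and the point $0$. In case (2), consider $Y_u$ and $Y_{u+1}$. Under $P$ the two points are at mean distance at most $\kappa^3/\lambda$ on $\T$. Under $\mu$ they are within distance $\delta$ with probability $2\delta$. So $d_w(k)\ge1-2\delta-\kappa^3/(\delta\sqrt K)$. This suffices for $\delta=\eps/4$ and $K$ large.

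Suppose now that $m>\kappa^3$, and take $K\ge\kappa^2$. Increasing $k$ can only decrease $d_w(k)$, so we may assume $\kappa\le\lambda/\sqrt m<2\kappa$. Divide $\T$ into $L=\lceil\kappa^{7/6}\rceil$ equal cells. Let $\mathcal E$ be the event that, in some cell, the number of marks labelled $u$ differs from $m/L$ by at least $\lambda/(16L)$. The binomial fourth moment gives
\[
\mu(\mathcal E)\le CL\,\frac{(m/L)^2}{(\lambda/L)^4}\le CL^3/\kappa^4 .
\]

Under $P$, let $t$ be the point preceding those of label $u$, with $t=0$ if $u=1$. Let $t+\ell$ be the last point of label $u$. Then $\ell/a$ is beta$(m,n-m+1)$. By Chebyshev's inequality and Lemma~\ref{lem:beta}, outside an event of probability $C/m+C\kappa/L$ we have
\[
1\le\frac m{2\lambda}\le\ell\le\frac{2m}\lambda,\qquad\operatorname{dist}(\ell,\Z)\ge\frac2L .
\]
Condition on such $t$ and $\ell$. The other $m-1$ marks of label $u$ are independent with density \eqref{eq:wrapunif}. This density is at most $2$. It takes two values, which differ by $1/\ell$, on two arcs of length at least $2/L$. Each arc contains a cell, so some cell has probability differing from $1/L$ by at least $1/(2\ell L)$. The mean count in that cell differs from $m/L$ by at least $\lambda/(8L)-2$, and its variance is at most $2m/L$. Since $\lambda/L\ge\kappa$ for large $\kappa$, Chebyshev's inequality shows that $\mathcal E$ fails with conditional probability at most $CL/\kappa^2$.

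Altogether $d_w(k)\ge1-C\kappa^{-1/6}$, which suffices for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $K$ be as in Lemma~\ref{lem:one}. If $c_\eps$ is small, then $\lambda^2A+\lambda^4B\ge K'$, where $K'$ is as large as we please in terms of $K$ and $\eps$. We may assume that neither case of the lemma occurs. Then each term of $\lambda^2A+\lambda^4B$ is at most $K^2$.

Discard the two end terms $\lambda^2/m_1$ and $\lambda^2/m_q$. Each remaining term involves one label or two adjacent labels. For all but at most three terms, the cards with these labels lie entirely among the top $\lfloor3n/4\rfloor$ cards or entirely among the bottom $\lfloor3n/4\rfloor$ cards. Reversing the deck if necessary, we may assume that the terms of the first kind have sum
\[
W\ge(K'-5K^2)/2 .
\]
Put $F_u=m_u^{-1/2}\sum_je(Y_{u,j})$. To each term of the first kind attach a statistic $G$:
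\[
G=F_{u+1}\overline{F_u}\ \text{ for the term }\frac{\lambda^2}{m_um_{u+1}},\qquad G=|F_u|^2-1\ \text{ for the term }\frac{\lambda^4}{m_u^2}.
\]
Under $\mu$, each $G$ has mean zero and bounded variance. We now study $G$ when the $T_j$ are the points of a Poisson process of rate $\lambda$.

\smallskip
\emph{Means.} Put $\gamma=\lambda/(2\pi)$ and $z=\E e(T_1)=\gamma/(\gamma-i)$. Then $z/(1-z)=i\gamma$ and $|1-z|\le1$. Also $|z|^{2r}\le(1+r/\gamma^2)^{-1}$, so
\begin{equation}\label{eq:z}
|z|^r\le1-c_K\qquad\text{whenever }\lambda^2\le2Kr .
\end{equation}
Summing $\E e(T_{j'}-T_j)=z^{j'-j}$ over pairs of cards gives
\begin{align}
\E F_{u+1}\overline{F_u}&=\frac{i\gamma\,(1-z^{m_u})(1-z^{m_{u+1}})}{(1-z)\sqrt{m_um_{u+1}}},\label{eq:cross}\\
\E|F_u|^2-1&=\frac2{m_u}\operatorname{Re}\sum_{r=1}^{m_u-1}(m_u-r)z^r=\frac{2\gamma^2}{m_u}\big(1-\operatorname{Re}z^{m_u-1}\big).\label{eq:self}
\end{align}
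In \eqref{eq:cross}, one of the two multiplicities $m$ satisfies $\lambda^2<Km$, and for it $|1-z^m|\ge c_K$ by \eqref{eq:z}. The other multiplicity $m'$ either equals $1$ or satisfies $\lambda^2<Km'$, so $|(1-z^{m'})/(1-z)|\ge c_K$. In \eqref{eq:self} we have $m_u\ge2$, so \eqref{eq:z} applies with $r=m_u-1$. In both cases $g:=\E G$ satisfies
\[
|g|^2\ge c_K\times(\text{the term to which $G$ is attached}).
\]

\emph{Variances.} The variables $e(T_j)-\lambda\int_{T_{j-1}}^{T_j}e(t)\,dt$ are martingale differences, bounded in modulus by $1+\lambda(T_j-T_{j-1})$. Over any block of consecutive $j$, the integral terms add up to at most $\lambda/\pi$ in modulus. Burkholder's inequality therefore gives $\E|F_u|^4\le C(1+\lambda^4/m_u^2)\le C_K$ when $m_u\ge2$. When $m_u=1$ we have $|F_u|=1$. So $\E|G|^2\le C_K$.

Each $G$ is invariant under rotation of the circle, so it depends only on the spacings between cards of its own labels. Two statistics with no label in common are thus independent. The same is true under $\mu$.

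\smallskip
Let $Z=\sum\bar gG$ and $v=\sum|g|^2\ge c_KW$. Then $Z$ has mean $0$ under $\mu$ and mean $v$ in the Poisson model, and its variance is at most $C_Kv$ in both. Chebyshev's inequality and Lemma~\ref{lem:poisson} give
\[
\mu(|Z|\ge v/2)+P(|Z|<v/2)\le C_K/v .
\]
This is at most $\eps$ when $K'$ is large.
\end{proof}

\section{Red and black decks}\label{sec:two}

\subsection{The limit profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $m=n/2$, let $f$ be the density of $T_m$, and put $\psi_\theta(y)=1[y<\theta]-\theta$ for $\theta,y\in[0,1)$. Conditioning on $T_m$ and using \eqref{eq:wrapunif}, we find that $P$ has density
\[
L(y,y')=\frac1m\sum_{i=1}^m\ \sum_{\ell\equiv y_i}f(\ell)\prod_{j\ne i}\Big(1+\frac{\psi_{y_i}(y_j)}{\ell}\Big)\prod_{j=1}^m\Big(1-\frac{\psi_{y_i}(y'_j)}{a-\ell}\Big).
\]
By Proposition~\ref{prop:clock}, $d_w(k)=\E_\mu(1-L)_+$.

For an integer $K$, let $L_K$ be the part of the sum with $|\ell-a/2|\le K$. Let $\Xi_K$ be the part of the integral defining $\Xi$ with $|t|\le K$. Since $T_m/a$ is beta$(m,m+1)$, we have $f(a/2+t)\to\varphi(t)$ uniformly on compact sets. Also
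\[
\E_\mu|L-L_K|=\P(|T_m-a/2|>K),\qquad\E|\Xi-\Xi_K|=\int_{|t|>K}\varphi(t)\,dt .
\]
Both are small for large $K$, uniformly in large $n$. The function $(1-x)_+$ is bounded and Lipschitz on $[0,\infty)$. So it suffices to show that $L_K\to\Xi_K$ in distribution under $\mu$.

By Donsker's theorem,
\[
\beta_n(\theta):=n^{-1/2}\sum_{j=1}^m\big(\psi_\theta(y_j)-\psi_\theta(y'_j)\big)
\]
converges in distribution to $\beta$, in the uniform topology. For $|\ell-a/2|\le K$, both $1/\ell$ and $1/(a-\ell)$ equal $2/a+O_{K,\rho}(1/n)$. Expand the logarithms to second order, and apply the Glivenko--Cantelli theorem to the quadratic terms. With $\theta=y_i$, the logarithm of the two products is
\[
\frac2\rho\,\beta_n(\theta)-\frac2{\rho^2}\,\theta(1-\theta)+o(1),
\]
where the error tends to zero in probability, uniformly in $i$ and $\ell$. Finally, $a/2$ is an integer, and the empirical measure of the $y_i$ tends to Lebesgue measure. The limit $\beta$ is continuous, so the average over $i$ converges in distribution to $\Xi_K$.
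\end{proof}

\subsection{A deck without cutoff}

The deck of Theorem~\ref{thm:nocutoff} begins with stripes of period $h$. These are too few to be detected with certainty at time $\frac12\log_2n+C$. But at the later time $\frac34\log_2n$ one period makes almost exactly one turn of the clock, and the stripes reinforce one another.

\begin{proof}[Proof of Theorem~\ref{thm:nocutoff}]
Let $P'$ be defined like $P$, except that the marks of the bottom $2m$ cards are replaced by fresh independent uniform points. Condition on $T_1,\dots,T_s$, and apply Proposition~\ref{prop:block}(i) to the block $1^m$. Then condition on $T_1,\dots,T_{s+m}$, and treat the block $2^m$ as in step (c) of Section~\ref{sec:upper}. Each replacement costs at most $C\Lambda/\sqrt m$ in total variation, where $\Lambda$ is the corresponding rate. Since $\E\Lambda=\lambda$,
\begin{equation}\label{eq:mask}
\|P-P'\|_\TV\le C\sqrt n/a .
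\end{equation}

\emph{Upper bound.} We use the standard second moment method for mixtures; see \cite{IS}. By Markov's inequality, $\P(T_{s+1}<1)\le n/(as)=1024\sqrt n/a$. Let $P''$ be $P'$ conditioned on $T_{s+1}\ge1$. Under this conditioning, let $g$ be the density of the top $s$ marks, listed in random order within each label.

Given $T_{s+1}\ge1$, any $r$ top cards drawn at random without replacement have marks with joint density at most $2^r$, by \eqref{eq:wrapunif}. Their labels form any prescribed feasible sequence with probability at least $(2e)^{-r}$. Hence every $r$-dimensional marginal of $g$ is at most $(4e)^r$.

The density of $P''$ is $\E_\iota\,g(y_\iota)$. Here $\iota$ is a uniform label-preserving injection of the top $s$ cards into the $n$ coordinates. Let $\iota'$ be an independent copy of $\iota$, and let $O$ be the number of coordinates used by both. Integrating first over the coordinates used only by $\iota$, we get
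\[
\Big\|\frac{dP''}{d\mu}\Big\|^2=\E_{\iota,\iota'}\int g(y_\iota)g(y_{\iota'})\,dy\le\E(4e)^O\le\exp\big((4e-1)s^2/n\big).
\]
The last step holds because $O$ is a sum of two independent hypergeometric variables, each dominated in convex order by a binomial$(s/2,s/n)$ variable \cite{Hoeffding}. Since $s^2/n=2^{-20}$, we obtain $\|P''-\mu\|_\TV\le1/100$. Therefore
\[
d_w(k)\le1/100+C\sqrt n/2^k ,
\]
which gives the bound on $t_w(1/4)$.

\smallskip
\emph{Lower bound.} Take $a=h^3=n^{3/4}$, so that $\lambda=h$. For $i\le s$ we have $|\E T_i-i/h|\le h^{-3}$ and $\Var T_i\le i/h^2\le1/1024$. So
\[
|\E e(T_i)-e(i/h)|\le2\pi(1/32+h^{-3})\le1/5 .
\]
Let $F$ be the sum of $e(y)$ over all marks $y$ labelled $1$. Each of the $s/h$ periods contributes the same amount to the sum of $e(i/h)$ over the top cards labelled $1$. That amount has modulus $1/\sin(\pi/h)\ge h/\pi$. Hence
\[
|\E_{P'}F|\ge s/\pi-s/10\ge s/5,\qquad\E_{P'}|F|^2\le s^2/4+m\le n .
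\]
On the other hand $\E_\mu F=0$ and $\E_\mu|F|^2=n/2$. By the Cauchy--Schwarz inequality,
\[
(s/5)^2\le\big(\E_{P'}|F|^2+\E_\mu|F|^2\big)\cdot2\|P'-\mu\|_\TV\le3n\,\|P'-\mu\|_\TV .
\]
So $\|P'-\mu\|_\TV\ge2^{-20}/75>1.2\cdot10^{-8}$. The error in \eqref{eq:mask} is at most $C/h$, which tends to $0$.
\end{proof}

Theorem~\ref{thm:nocutoff} relies on a specially arranged deck, and leaves the typical case open.

\begin{question}
Is there a cutoff from almost every arrangement of the multiset $1^m\cdots q^m$, and if so at what time?
\end{question}

\appendix

\section{Proof of Lemma~\ref{lem:beta}}\label{app:beta}

Let $f$ be the density of $\ell$, extended by zero to $\R$, and let $\sigma$ be its standard deviation. Then $1/\sigma\le C\xi$. Stirling's formula gives $\sup f\le C/\sigma$, and $f$ is unimodal, so $\int|df|\le C/\sigma$. Integration by parts gives the Euler--Maclaurin identity
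\[
\sum_{j\in\Z}f(y+j)-1=-\int b_1(y-t)\,df(t)
\]
for almost every $y$. This proves the first bound.

If $s,s'\ge2$, then $f$ is continuous on $\R$, and the right side equals $-\int b_2(y-t)\,df'(t)$. It remains to show that $\int|df'|\le C/\sigma^2$. By scaling we may take $b=1$. Let $\tilde f$ be the beta$(s-1,s'-1)$ density, with mean $x_0$ and a mode $x_1$. Differentiation gives
\[
f'(x)=\gamma\,(x_0-x)\tilde f(x),\qquad\gamma=\frac{(s+s'-1)(s+s'-2)^2}{(s-1)(s'-1)}\le\frac4{\sigma^2}.
\]
Unimodality gives $\int|x-x_1|\,|d\tilde f|=1$ and $\int|d\tilde f|=2\sup\tilde f$. Also $|x_0-x_1|\le C/(s+s')$ and $\sup\tilde f\le C(s+s')$. Therefore
\[
\int|df'|\le\gamma\Big(1+\int|x-x_0|\,|d\tilde f|\Big)\le\gamma\big(2+2|x_0-x_1|\sup\tilde f\big)\le C/\sigma^2 .\qquad\qed
\]

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

By convexity of $H^2$ we may assume $\F_u=\sigma(Y_1,\dots,Y_{u-1})$. Put $x=\sum_u\E H^2(p_u,1)$ and $Z_u=\prod_{v\le u}1/p_v(Y_v)$, with $Z_0=1$. Under $P$ the sequence $(Z_u)$ is a supermartingale, and
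\[
\E\big[\sqrt{Z_u}\mid\F_u\big]=\sqrt{Z_{u-1}}\,\big(1-H^2(p_u,1)\big).
\]
Let $\zeta$ be the first $u$ with $Z_u\ge4$, and put $\zeta=q$ if there is none. Then
\[
1-\E\sqrt{Z_\zeta}=\E\sum_{u\le\zeta}\sqrt{Z_{u-1}}\,H^2(p_u,1)\le2x .
\]
Since $\E Z_\zeta\le1$, it follows that $\E(1-\sqrt{Z_\zeta})^2\le4x$. Hence
\[
\|P-\mu\|_\TV=\E(1-Z_q)_+\le\P(Z_\zeta\ge4)+2\,\E\big|1-\sqrt{Z_\zeta}\big|\le4x+4\sqrt x .
\]
The left side is also at most $1$, so it is at most $8\sqrt x$. \qed

\end{document}
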